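\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary construction of connecting orbits between Legendrian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jin, Yan and Zhao found homotopy conditions under which a convex contact Hamiltonian flow has an orbit that starts on one Legendrian graph and converges to another. We give a short, self-contained proof based on the Legendre transform and Gronwall's inequality, with no weak KAM or viscosity theory. The same argument removes the local stability hypothesis from their second theorem.
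\end{abstract}

\section{Introduction}

Throughout, $M$ is a closed connected Riemannian manifold. The space $\Sigma=T^*M\times\R$ has points $\sigma=(q,p,u)$, contact form $du-p\,dq$ and projection $\pi_q:\Sigma\to M$. Distances in $\Sigma$ refer to any fixed Riemannian metric. A function $h\in C^\infty(M)$ determines the \textbf{Legendrian graph}
\[
\Lambda_h=\{(q,dh(q),h(q)):q\in M\}.
\]

\subsection{Contact Hamiltonian systems and their equilibria}

A Hamiltonian $H\in C^\infty(\Sigma)$ generates the flow $\varphi_H^t$ of
\begin{equation}\label{ch}
\dot q=\partial_pH,\qquad \dot p=-\partial_qH-(\partial_uH)\,p,\qquad \dot u=\langle p,\partial_pH\rangle-H .
\end{equation}
Fix $u_0,u_-\in C^\infty(M)$ and write $\Lambda_0=\Lambda_{u_0}$, $\Lambda_-=\Lambda_{u_-}$. As in \cite{JYZ}, we call $(H,\Lambda_-)$ a \textbf{system} if the flow is complete and $H$ vanishes on $\Lambda_-$. Differentiating $H(q,du_-,u_-)=0$ shows that $\Lambda_-$ is then invariant. In thermodynamic models it is the set of equilibrium states. Two further hypotheses appear in \cite{JYZ}:
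\begin{itemize}
\item[\textbf{(H1)}] $\Lambda_-$ has a forward invariant neighbourhood in which every $\omega$-limit set is a nonempty subset of $\Lambda_-$.
\item[\textbf{(H2)}] $\partial_p^2H$ is positive definite everywhere, and $H(q,\cdot,u)$ is superlinear for each $(q,u)$.
\end{itemize}
We shall use only \textbf{(H2)}.

\subsection{The question of global stability and earlier answers}

Starting from a question of Prigogine, Entov and Polterovich \cite{EP} asked when a given set of states contains a point whose orbit tends to $\Lambda_-$. For Legendrian submanifolds they gave an answer by means of Legendrian contact homology. Jin, Yan and Zhao \cite{JYZ} gave a variational answer for Legendrian graphs under \textbf{(H2)}. In \cite{JYZ2} they extended their connecting mechanism to nonsmooth $u_-$, a case not treated here.

Both \cite{JYZ} and \cite{JYZ2} rest on the implicit variational principle of Wang, Wang and Yan \cite{WWY1,WWY2,WWY3}. They take from it the existence and regularity of minimizers, the Markov and Lipschitz properties of the action functions, and the solution semigroup of the Hamilton--Jacobi equation. A parallel theory, based on Herglotz' principle, is developed in \cite{CCJWY} by the direct method followed by a regularity argument. Both theories are set up under a uniform bound on $\partial_uH$.

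\subsection{Main results}

\begin{definition}[\cite{JYZ}]
A function $V\in C^\infty(M\times[0,1])$ with $V(\cdot,1)=u_-$ is a \textbf{sub-deformation} of $u_-$ if $H<0$ on $\Lambda_{V(\cdot,s)}$ for every $s<1$. It is a \textbf{super-deformation} if $H>0$ on these graphs.
\end{definition}

Our aim is a direct proof of the main theorem of \cite{JYZ}, numbered 1.7 there. We state its conclusions in a slightly sharper form.

\begin{theorem}\label{main1}
Let $(H,\Lambda_-)$ be a system satisfying \textbf{(H2)}. Suppose that one of the following holds:
\begin{itemize}
\item[$(a)$] $V(\cdot,0)\le u_0\le u_-$ for some sub-deformation $V$;
\item[$(b)$] $u_-\le u_0\le V(\cdot,0)$ for some super-deformation $V$;
\item[$(c)$] $\underline V(\cdot,0)\le\min\{u_0,u_-\}$ and $\max\{u_0,u_-\}\le\overline V(\cdot,0)$ for some sub-deformation $\underline V$ and some super-deformation $\overline V$.
\end{itemize}
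Then, as $t\to+\infty$:
\begin{enumerate}[(1)]
\item $\max_{\sigma\in\Lambda_-}\dist(\sigma,\varphi_H^t(\Lambda_0))\to0$. In particular $\Lambda_-\subset\overline{\bigcup_{t\ge0}\varphi_H^t(\Lambda_0)}$.
\item $\dist(\varphi_H^t\sigma_0,\Lambda_-)\to0$ for some $\sigma_0\in\Lambda_0$. In particular $\emptyset\ne\omega(\sigma_0)\subset\Lambda_-$.
\end{enumerate}
\end{theorem}

The second theorem of \cite{JYZ} uses homotopies of another kind.

\begin{definition}\label{vertical}
Let $V:M\times[0,1]\to\R$ be continuous, with $V(\cdot,0)$ smooth and $V(\cdot,1)=u_-$. We call $V$ a \textbf{vertical sub-deformation} if $H<0$ on $\Lambda_{V(\cdot,0)}$ and $H(q,du_-(q),V(q,s))<0$ for all $q\in M$ and $s<1$. Reversing both inequalities on $H$ defines a \textbf{vertical super-deformation}.
\end{definition}

\begin{theorem}\label{main2}
Theorem \ref{main1} remains true with vertical deformations in $(a)$--$(c)$.
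\end{theorem}

These are the conditions $(a')$--$(c')$ of \cite[Theorem 1.9]{JYZ} (see Example \ref{endpoint} for the reading of $(c')$). That theorem also assumes \textbf{(H1)}, and it gives only an orbit with $\omega(\sigma_0)\subset\Lambda_-$.

We keep the three stages of \cite{JYZ}. A value function $U$ is carried by orbits from $\Lambda_0$, its convergence to $u_-$ yields the connecting orbits, and the deformations force that convergence. The main simplification is in the first stage. We take a minimizing sequence, launch an orbit from a limit of its starting points, and show by one Gronwall estimate that this orbit reaches the target with the optimal value. The minimizer is thus an orbit by construction. No compactness of curves, lower semicontinuity, regularity theory or uniform bound on $\partial_uH$ is needed. The second stage reduces to the mean value theorem, and the third to explicit barriers. Not even the continuity of $U$ is used.

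Several ingredients are borrowed. The variational problem is Herglotz' \cite{CCJWY}. Launching a candidate and then proving that it hits the target is the plan of the usual proof of the Hopf--Rinow theorem \cite[Chapter 7]{dC}. The Gronwall estimate is modelled on weak--strong uniqueness \cite{D}. Replacing $H$ by an affine minorant is quasilinearization \cite{K}, and passing to an auxiliary problem in which large speeds are controlled is familiar from \cite{CV}. The function $u-u_-(q)$ serves as a Lyapunov function in \cite{JY}, and exponential barriers around $u_-$ occur in \cite[Section 2]{XYZ}. For Lagrangians independent of $u$, Soga \cite{S} has a different elementary route to minimizers, by discretization. None of the results of these works is used below.

\subsection{Organization of the paper}

Section 2 constructs the minimizing orbits and proves a comparison lemma. Section 3 derives (1) and (2) from the convergence of $U$. Section 4 establishes that convergence and finishes both proofs. Section 5 contains an application and an example. From now on $(H,\Lambda_-)$ is a system satisfying \textbf{(H2)}.

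\section{Global characteristics via Gronwall's inequality}

A \textbf{characteristic} is a solution of \eqref{ch} that starts on $\Lambda_0$ at time $0$. For a smooth function $W(q,t)$ we write
\[
jW=(q,\partial_qW,W),\qquad E[W]=\partial_tW+H(jW).
\]

\subsection{The variational problem}

By \textbf{(H2)}, the map $(q,p,u)\mapsto(q,\partial_pH,u)$ is a diffeomorphism onto $TM\times\R$. Hence $L(q,v,u)=\max_p\{\langle p,v\rangle-H(q,p,u)\}$ is smooth, and
\begin{equation}\label{fenchel}
\langle p,v\rangle-L(q,v,u)\le H(q,p,u),\quad\text{with equality if }v=\partial_pH(q,p,u).
\end{equation}

\begin{definition}
A continuous, piecewise $C^1$ curve $(q,u):[a,b]\to M\times\R$ is \textbf{admissible} if $\dot u\ge L(q,\dot q,u)$. A \textbf{competitor} for $(\bar q,T)$ is an admissible curve on $[0,T]$ with $u(0)=u_0(q(0))$ and $q(T)=\bar q$. Its \textbf{value} is $u(T)$, and $U(\bar q,T)$ denotes the infimum of these values. In particular $U(\cdot,0)=u_0$.
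\end{definition}

By \eqref{fenchel}, characteristics satisfy $\dot u=L(q,\dot q,u)$, so they project to competitors. Also by \eqref{fenchel}, for smooth $W$ and any admissible curve,
\begin{equation}\label{basic}
\frac{d}{dt}\big(W(q,t)-u\big)\le\partial_tW+H(q,\partial_qW,u)\le E[W]+C\,|W-u|,
\end{equation}
where $C$ bounds $|\partial_uH(q,\partial_qW,r)|$ along the curve for $r$ between $u$ and $W$.

The next lemma says that an advantage gained at one time can be carried to a later time.

\begin{lemma}\label{splice}
Let $(q,u)$ be admissible on $[a,b]$, let $\eta\ge0$, and let $\lambda$ bound $|\partial_uL(q,\dot q,r)|$ along the curve for $u-\eta\le r\le u$. Then any competitor for $(q(a),a)$ with value $u(a)-\eta$ extends along $q$ to a competitor for $(q(b),b)$ with value $u(b)-\eta e^{-\lambda(b-a)}$.
\end{lemma}

\begin{proof}
Extend it by $(q(t),u(t)-\eta e^{-\lambda(t-a)})$. The correction raises $\dot u$ by $\lambda\eta e^{-\lambda(t-a)}$ and raises $L$ by at most the same amount.
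\end{proof}

\subsection{The value function and its characteristics}

The following statement takes the place of \cite[Theorem 2.12]{JYZ} and of the theory behind it.

\begin{theorem}\label{global}
For every $\bar q\in M$ and $T\ge0$ there is a characteristic $(q(t),p(t),u(t))$ with $q(T)=\bar q$ and $u(t)=U(q(t),t)$ for all $t\in[0,T]$.
\end{theorem}

\begin{proof}
We may assume $T>0$. By completeness and the compactness of $\Lambda_0$, every large $R$ exceeds $|u|$ and $|\dot q|$ on all characteristics up to time $T$. Fix such an $R$, and take $\chi\in C_c^\infty(\R)$ with $\chi(u)=u$ for $|u|\le R$.

Until the end of Step 3, replace $H$ and $L$ by $H(q,p,\chi(u))$ and $L(q,v,\chi(u))$. This preserves \eqref{fenchel}, \eqref{basic}, Lemma \ref{splice} and the characteristics on $[0,T]$. Now $L$ is bounded on $\{|v|\le R\}$, and $|\partial_uL|\le\lambda$ there for some $\lambda$. The constant in \eqref{basic} can be chosen independently of the curve.

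An \emph{$R$-competitor} is a competitor for the modified $L$ with $|\dot q|\le R$. Let $c_R$ be the infimum of the values of the $R$-competitors for $(\bar q,T)$. Since $L$ is bounded, there is one with $q\equiv\bar q$, and $c_R$ is finite. Choose a minimizing sequence $(q_n,u_n)$, $n\ge1$, such that $q_n(0)$ converges to some $x\in M$. Let $\sigma(t)=(q(t),p(t),u(t))$ be the characteristic with $q(0)=x$.

\medskip
\textbf{Claim:} $q(T)=\bar q$ and $u(T)=c_R$.

\medskip
\emph{Step 1: two smooth functions attached to $\sigma$.}
Using a partition of unity, choose a smooth vector field $Y(\cdot,t)$ on $M$, $t\in[0,T]$, with $|Y|\le R$ and $Y(q(t),t)=\dot q(t)$. Its flow $g_t$ satisfies $g_tx=q(t)$. Put
\[
G_t(q,p,u)=\langle p,Y(q,t)\rangle-L(q,Y(q,t),u).
\]
The equation $\partial_tW+G_t(jW)=0$ says that, for each $y\in M$, the function $r(t)=W(g_ty,t)$ solves
\begin{equation}\label{ode}
\dot r=L(g_ty,Y(g_ty,t),r).
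\end{equation}
The right side is bounded, so every smooth initial function gives a smooth solution on all of $M\times[0,T]$.

Let $\rho\in C^\infty(M)$ be positive off $x$ and equal to $\dist(\cdot,x)^2$ near $x$. Let $W$ and $\Psi$ be the solutions with initial functions $u_0$ and $u_0+\rho$. Since $|\partial_uL|\le\lambda$, equation \eqref{ode} gives
\begin{equation}\label{gap}
(\Psi-W)(g_ty,t)\ge e^{-\lambda T}\rho(y).
\end{equation}

By \eqref{fenchel}, $H-G_t$ is nonnegative on $\Sigma$ and vanishes at $\sigma(t)$, so its differential vanishes there too. Thus $\sigma$ solves \eqref{ch} with $G_t$ in place of $H$. So does $t\mapsto j\Psi(q(t),t)$. Indeed, $\partial_pG_t=Y$, and the equation for $\Psi$ and its $q$-derivative read, in coordinates,
\[
(\partial_t+Y\cdot\partial_q)\Psi=\langle\partial_q\Psi,Y\rangle-G_t,\qquad
(\partial_t+Y\cdot\partial_q)\partial_q\Psi=-\partial_qG_t-(\partial_uG_t)\,\partial_q\Psi .
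\]
The two solutions agree at $t=0$, hence
\begin{equation}\label{jet}
j\Psi(q(t),t)=\sigma(t).
\end{equation}

It follows that $E[\Psi]=(H-G_t)(j\Psi)$ is smooth, nonnegative, and zero at the points $(g_tx,t)$. By Taylor's formula and compactness, $E[\Psi](g_ty,t)$ is at most a constant times $\rho(y)$. Together with \eqref{gap}, this gives a constant $C_1$ such that
\begin{equation}\label{defect}
E[\Psi]\le C_1(\Psi-W)\quad\text{on }M\times[0,T].
\end{equation}

\emph{Step 2: the minimizing sequence stays almost below $W$.}
Put $\eps_n=e^{\lambda T}(u_n(T)-c_R)$, so that $0\le\eps_n\to0$. Then
\begin{equation}\label{below}
u_n(t)\le W(q_n(t),t)+\eps_n\quad\text{for }t\in[0,T].
\end{equation}
Indeed, suppose $\eta=u_n(t)-W(q_n(t),t)>0$. By \eqref{ode}, the integral curve of $Y$ through $(q_n(t),t)$ carries an $R$-competitor for that point with value $u_n(t)-\eta$. Extending it along $q_n$ by Lemma \ref{splice} gives $c_R\le u_n(T)-\eta e^{-\lambda T}$, that is, $\eta\le\eps_n$.

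\medskip
\emph{Step 3: the Gronwall estimate.}
By \eqref{below} and \eqref{gap},
\begin{equation}\label{error}
e_n(t):=\Psi(q_n(t),t)-u_n(t)+\eps_n\ \ge\ (\Psi-W)(q_n(t),t)\ \ge\ 0 .
\end{equation}
Applying \eqref{basic} to $\Psi$, and using \eqref{defect} and \eqref{error}, we obtain
\[
\dot e_n\le C_1e_n+C(e_n+\eps_n),
\]
with constants independent of $n$. Since $e_n(0)=\rho(q_n(0))+\eps_n\to0$, Gronwall's inequality gives $e_n(T)\to0$. As $q_n(T)=\bar q$, the limit of \eqref{error} at $t=T$ is
\[
0=\Psi(\bar q,T)-c_R\ge(\Psi-W)(\bar q,T)\ge0 .
\]
Now \eqref{gap} forces $\bar q=g_Tx=q(T)$, and \eqref{jet} gives $c_R=u(T)$. This proves the claim.

\medskip
\emph{Step 4: return to the original $H$.}
By the claim, the initial points of the characteristics with $q(T)=\bar q$ form a nonempty compact set. Among these characteristics choose one with the least $u(T)$. Then $u(T)\le c_R$ for all large $R$. Every competitor is an $R$-competitor once $R$ is large, so $u(T)=U(\bar q,T)$. If $u(t)>U(q(t),t)$ for some $t<T$, Lemma \ref{splice} would give a competitor for $(\bar q,T)$ with value less than $u(T)$, which is impossible.
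\end{proof}

\subsection{Comparison with smooth barriers}

\begin{lemma}\label{compare}
Let $W$ be smooth on $M\times[0,\infty)$, and let $\Omega\subset M\times(0,\infty)$ be open.
\begin{enumerate}[(1)]
\item If $E[W]\le0$ in $\Omega$ and $W\le U$ outside $\Omega$, then $W\le U$ everywhere.
\item If $E[W]\ge0$ in $\Omega$ and $W\ge U$ outside $\Omega$, then $W\ge U$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Along a competitor put $e(t)=W(q(t),t)-u(t)$, so that $e(0)\le0$. Wherever $e>0$ we have $W>u\ge U$. There the curve lies in $\Omega$, and \eqref{basic} gives $\dot e\le Ce$. Hence $e$ never becomes positive. Take the infimum over competitors.

(2) Let $(\bar q,T)\in\Omega$. Follow the vector field $\partial_pH(jW)$ backwards from $(\bar q,T)$ until its integral curve $(q(t),t)$ first leaves $\Omega$, at a time $a\ge0$. On $[a,T]$ the function $u(t)=W(q(t),t)$ satisfies $\dot u-L(q,\dot q,u)=E[W]\ge0$ by \eqref{fenchel}, so $(q,u)$ is admissible. Theorem \ref{global} provides a competitor for $(q(a),a)$ with value $U(q(a),a)\le u(a)$. By Lemma \ref{splice}, $U(\bar q,T)\le u(T)=W(\bar q,T)$.
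\end{proof}

\section{From convergence of the value function to connecting orbits}

Define $w:\Sigma\to\R$ by $w=u-u_-(q)$, and put
\[
N_\eps=\{\sigma\in\Sigma:\ |w|<\eps,\ |p-du_-(q)|<\eps\}.
\]
These sets form a neighbourhood basis of $\Lambda_-$.

\subsection{The height controls the momentum}

\begin{lemma}\label{momentum}
For each $\eps>0$ there is $\eta>0$ with the following property: if $|w(\varphi_H^t\sigma)|\le\eta$ for all $t\in[0,1]$, then $\varphi_H^1\sigma\in N_\eps$.
\end{lemma}

\begin{proof}
Since $\Lambda_-$ is compact and invariant, there is $\delta>0$ with $\varphi_H^t(N_\delta)\subset N_\eps$ for all $t\in[0,1]$. The derivative of $w$ along the flow is
\[
f=\langle p-du_-,\partial_pH\rangle-H,
\]
which vanishes on $\Lambda_-$. With $(q,u)$ fixed, $f$ increases strictly along each ray $p=du_-(q)+r\zeta$, $|\zeta|=1$, because $\partial_rf=r\,\partial_p^2H(\zeta,\zeta)>0$ for $r>0$. Thus $f>0$ on the compact set $\{w=0,\ |p-du_-|=\delta\}$.

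Choose $\eta\in(0,\delta)$ so small that $f>2\eta$ on $\{|w|\le\eta,\ |p-du_-|=\delta\}$. By monotonicity along rays, $f>2\eta$ on all of $\{|w|\le\eta,\ |p-du_-|\ge\delta\}$. On the given orbit, the mean value theorem yields $\tau\in(0,1)$ with $f(\varphi_H^\tau\sigma)\le2\eta$. Hence $\varphi_H^\tau\sigma\in N_\delta$, and so $\varphi_H^1\sigma\in N_\eps$.
\end{proof}

\subsection{Construction of the orbits}

\begin{theorem}\label{connect}
If $\kappa(t):=\sup_M|U(\cdot,t)-u_-|$ tends to $0$ as $t\to+\infty$, then conclusions (1) and (2) of Theorem \ref{main1} hold.
\end{theorem}

\begin{proof}
The sets
\[
K_T=\{\sigma\in\Lambda_0:\ |w(\varphi_H^t\sigma)|\le\kappa(t)\ \text{for all }t\in[0,T]\}
\]
are compact and decrease with $T$. By Theorem \ref{global}, $\pi_q(\varphi_H^T(K_T))=M$. Given $\eps>0$, Lemma \ref{momentum} applied on $[T-1,T]$ shows that $\varphi_H^T(K_T)\subset N_\eps$ for all large $T$. Thus $\varphi_H^T(\Lambda_0)$ meets $N_\eps$ above every point of $M$, which proves (1). By compactness $\bigcap_TK_T$ is nonempty, and any of its points satisfies (2).
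\end{proof}

\section{Homotopy criteria for the convergence of the value function}

The hypothesis of Theorem \ref{connect} consists of two one-sided statements:
\begin{align}
\limsup_{t\to+\infty}\ \sup_M\,\big(U(\cdot,t)-u_-\big)&\le0,\label{upper}\\
\liminf_{t\to+\infty}\ \inf_M\,\big(U(\cdot,t)-u_-\big)&\ge0.\label{lower}
\end{align}

\subsection{Smooth deformations}

A deformation becomes a barrier when it is traversed slowly enough.

\begin{proposition}\label{hom1}
If $u_0\le V(\cdot,0)$ for a super-deformation $V$, then \eqref{upper} holds. If $u_0\ge V(\cdot,0)$ for a sub-deformation $V$, then \eqref{lower} holds.
\end{proposition}

\begin{proof}
Fix $\theta\in(0,1)$. By compactness, $|H|\ge\mu>0$ on the graphs $\Lambda_{V(\cdot,s)}$ with $s\le\theta$. Choose $k>0$ with $k\max|\partial_sV|\le\mu$, and put
\[
W(q,t)=V\big(q,\theta(1-e^{-kt})\big).
\]
Then $|\partial_tW|\le\mu$. So $E[W]\ge0$ in the first case and $E[W]\le0$ in the second. Lemma \ref{compare} with $\Omega=M\times(0,\infty)$ gives $U\le W$ and $U\ge W$ respectively. Let $t\to+\infty$ and then $\theta\to1$, using the uniform continuity of $V$.
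\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Since $E[u_-]=0$, Lemma \ref{compare} shows that $u_0\le u_-$ implies \eqref{upper} and that $u_0\ge u_-$ implies \eqref{lower}. Together with Proposition \ref{hom1}, this gives both \eqref{upper} and \eqref{lower} in each of the cases $(a)$, $(b)$, $(c)$. Apply Theorem \ref{connect}.
\end{proof}

\subsection{Vertical deformations}

\begin{proposition}\label{hom2}
Proposition \ref{hom1} also holds for vertical deformations.
\end{proposition}

\begin{proof}
Let $V$ be a vertical super-deformation with $h:=V(\cdot,0)\ge u_0$. Since $E[h]>0$, Lemma \ref{compare} gives $U\le h$. The intermediate value theorem, applied to $V(q,\cdot)$, shows that $H(q,du_-(q),r)>0$ whenever $u_-(q)<r\le h(q)$. Given $\eps>0$, compactness therefore yields $\mu>0$ with
\[
H(q,du_-(q),r)\ge\mu\quad\text{whenever}\quad u_-(q)+\eps\le r\le h(q).
\]
Take $A>\max|h-u_-|$ and put
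\[
W=u_-+\eps+Ae^{-\mu t/A},\qquad \Omega=\{W<h\}\subset M\times(0,\infty).
\]
In $\Omega$ we have $E[W]\ge-\mu+\mu=0$, and outside $\Omega$ we have $U\le h\le W$. By Lemma \ref{compare}, $U\le W$ everywhere. Letting $t\to+\infty$ and then $\eps\to0$ proves \eqref{upper}.

For a vertical sub-deformation, the same argument with $W=u_--\eps-Ae^{-\mu t/A}$, $\Omega=\{W>h\}$ and part (1) of Lemma \ref{compare} proves \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
In the proof of Theorem \ref{main1}, use Proposition \ref{hom2} in place of Proposition \ref{hom1}.
\end{proof}

\begin{remark}
The two sides were treated independently. In case $(c)$ one may therefore combine a smooth deformation on one side with a vertical one on the other.
\end{remark}

\section{An application and an example}

The deformations used for $\partial_uH>0$ in \cite[Corollary 5.1]{JYZ} need only a sign condition.

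\begin{corollary}
Suppose that $r\,H(q,du_-(q),u_-(q)+r)>0$ for all $q\in M$ and $r\ne0$. Then conclusions (1) and (2) hold for every $u_0\in C^\infty(M)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main1}$(c)$ to $u_-\pm(1-s)A$, where $A>\max|u_0-u_-|$.
\end{proof}

The requirement $V(\cdot,1)=u_-$ of Definition \ref{vertical} is written in conditions $(a')$ and $(b')$ of \cite{JYZ} but left implicit in $(c')$. It is needed there too, even under \textbf{(H1)}.

\begin{example}\label{endpoint}
On the circle let $H=\frac12p^2+F(u)$ with $F(u)=u(u-1)^2/(1+u^2)$. Take $u_-\equiv0$ and $u_0\equiv1$. The equations are
\[
\dot q=p,\qquad\dot p=-F'(u)p,\qquad\dot u=\tfrac12p^2-F(u).
\]
The flow is complete because $F'$ is bounded. Since $F'(0)=1$, the origin is a sink in the $(p,u)$-plane, so \textbf{(H1)} holds. The constants $\underline V\equiv-1$ and $\overline V\equiv2$ meet every requirement of $(c')$ except the one at $s=1$. Yet $\Lambda_0$ consists of fixed points, so no orbit from $\Lambda_0$ approaches $\Lambda_-$.
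\end{example}

\end{document}
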